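\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}

\title[Kahan maps of Lotka--Volterra systems]{Kahan discretizations of skew-symmetric Lotka--Volterra systems with zero algebraic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all homogeneous skew-symmetric Lotka--Volterra systems whose Kahan--Hirota--Kimura discretization has zero algebraic entropy. For the periodic Volterra chain with at least five sites, every rational integral of the discretization is a function of the linear one. For the Bogoyavlenskij--Itoh system, the discretization is algebraically completely integrable in every odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

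A complex skew-symmetric $N\times N$ matrix $A$ defines the Lotka--Volterra system $\dot x_i=x_i\,a_i(x)$, where $a_i(x):=\sum_j A_{ij}x_j$. Its Kahan (or Hirota--Kimura) discretization is the birational map $F=F_A:x\mapsto y$ of $\C^N$ given by
\begin{equation}\label{KAHAN}
y_i\,\big(1-a_i(x)\big)=x_i\,\big(1+a_i(y)\big),\qquad 1\le i\le N.
\end{equation}
The step size has been absorbed by rescaling $x$. The map preserves $H:=x_1+\dots+x_N$. Its first dynamical degree is
\[
\lambda(A):=\lim_{k\to\infty}(\deg F_A^k)^{1/k},
\]
and vanishing of the algebraic entropy $\log\lambda(A)$ is a standard criterion for integrability \cite{BV}.

Kahan's method preserves integrability so often that Petrera, Pfadler and Suris \cite{PPS1} conjectured that it does so for every algebraically completely integrable quadratic vector field. In their survey \cite{PPS2} they reported indications to the contrary, pointed out that none of the apparently non-integrable cases had been proved to be so, and asked for the structures that decide the matter. A counterexample in the plane was later given in \cite{PSZ}.

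Which Lotka--Volterra systems have an integrable Kahan map? The following is known.
\begin{enumerate}
\item[a)] The periodic Volterra chain $\dot x_i=x_i(x_{i+1}-x_{i-1})$ is algebraically completely integrable for every $N$ \cite{FV}. Its Kahan map is integrable for $N=3,4$, while the longer chains are among the apparently non-integrable cases \cite{PPS2}.
\item[b)] If $A_{ij}=1$ for all $i<j$, the Kahan map is superintegrable; see \cite{KQV}. Up to scaling and cloning of variables, these are the only connected systems whose Kahan map preserves the original Poisson structure \cite{EKV}. This does not decide integrability in the other cases, as the short Volterra chains show. Integrals for some non-skew-symmetric families are constructed in \cite{KMMQ}.
\end{enumerate}

We answer the question for all $A$, with zero entropy as the criterion. Regard $V=\{1,\dots,N\}$ as the vertex set of a graph in which $i,j$ are \emph{adjacent} if $A_{ij}\ne0$. If all entries lie in $\{0,\pm1\}$, we call $A$ an \emph{oriented graph} and write $i\to j$ for $A_{ij}=1$. Two vertices $i,j$ are \emph{twins} if $A_{li}=A_{lj}$ for all $l\ne i,j$. Deleting one of two twins does not change $\lambda$, and $\lambda$ is the maximum of its values on the connected components (Lemma~\ref{REDUCE}). So it suffices to treat \emph{reduced} matrices, meaning those that are connected and have no twins. Apart from the single vertex, they have $N\ge3$.

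Let $\Pi_3$ be the path $1\to2\to3$. For $r\ge1$ and $N\ge 2r+1$, let $B(N,r)$ be the oriented graph on $\mathbb Z/N$ with arrows $i\to i+1,\dots,i\to i+r$. It defines the periodic Bogoyavlenskij lattice \cite{BOG}. The case $r=1$ is the Volterra chain, and the case $N=2r+1$ is the Bogoyavlenskij--Itoh system \cite{ITOH}.

\begin{theo}\label{CLASS}
Let $A$ be reduced, with $N\ge3$. Then $\lambda(A)=1$ if and only if, up to relabeling and a non-zero scalar factor, $A$ is
\[
\Pi_3,\qquad B(4,1),\qquad\text{or}\qquad B(2r+1,r)\ \text{ for some } r\ge1 .
\]
In all other cases $\lambda(A)\ge2$.
\end{theo}

For the lattices we obtain more precise information.

\begin{theo}\label{LATTICE}
Let $A=B(N,r)$.
\begin{enumerate}
\item If $N=2r+1$, then $F$ has $r+1$ independent rational first integrals. Their general level set is birational to an abelian variety of dimension $r$, on which $F$ acts by a translation. In particular, $\lambda(A)=1$.
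\item If $N=2r+2$, then $\lambda(A)=r+\sqrt{r^2-1}$.
\item If $N\ge2r+3$, then $\lambda(A)=N-1$, and every rational first integral of an iterate of $F$ is a rational function of $H$.
\end{enumerate}
\end{theo}
\noindent
Part (3) settles the case of the Volterra chain for every $N\ge5$. Part (1) shows that the conjecture of \cite{PPS1} does hold for a family with invariant tori of unbounded dimension.

On a level set of $H$, the map $F$ has the form of a Veneroni transformation \cite{VEN}. Following the orbits of contracted hypersurfaces is a standard way to compute degrees, see \cite{BK}, and our count of zeros is in the manner of Halburd \cite{HAL}. As in \cite{DL}, an invariant volume form locates the images of these hypersurfaces. We exclude first integrals by forcing an invariant algebraic object to contain too large an orbit; an argument of this kind is applied to invariant foliations in \cite{KPR}. For part (1), we identify \eqref{KAHAN} with the periodic reduction of a lattice equation of Levi and Yamilov \cite{LY}.

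The proofs rest on the invariance of the faces of the coordinate simplex. If $A$ is prime, in the sense of \S\ref{BACK}, each contracted hypersurface lands on one of $N$ linear subspaces of codimension two. These subspaces meet the edges of the simplex, and on each edge the map is multiplication by a constant. Following one point on a well-chosen edge then decides whether the singularity is confined. This handles the lattices with $N\ge 2r+2$ and the prime matrices of size at most four. After one further case of size four, the classification becomes combinatorial.

\begin{question}
For real $A$ and small $h>0$, the map $F$ preserves the real simplex $\{x_i\ge0,\ H=h\}$. For the Volterra chain with $N\ge5$, does it have positive topological entropy there?
\end{question}

Section \ref{BACK} collects the results that we quote, and \S\ref{STRUCT} analyzes the singularities of $F$. Parts (2) and (3) of Theorem~\ref{LATTICE} are proved in \S\ref{NONINT}, part (1) in \S\ref{INT}, and Theorem~\ref{CLASS} in \S\ref{PROOFCLASS}.

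\section{Background}\label{BACK}

We use the following case of the product formula for first dynamical degrees.

\begin{theo}[Dinh--Nguy\^en \cite{DN}]\label{PRODUCT}
Let $F,G$ be birational self-maps with $\pi\circ F=G\circ\pi$, where $\pi$ is a dominant rational map with irreducible general fiber. If the fibers are curves, then $\lambda(F)=\lambda(G)$. If $G$ is the identity, then $\lambda(F)$ is the first dynamical degree of $F$ on a very general fiber.
\end{theo}

For $S\subset V$, let $A_S$ be the corresponding principal submatrix.

\begin{lemm}\label{REDUCE}
We have $\lambda(A_S)\le\lambda(A)$, and $\lambda(A)$ is the maximum of $\lambda(A_S)$ over the connected components $S$. If $i,j$ are twins, then $\lambda(A)=\lambda(A_{V\setminus\{j\}})$.
\end{lemm}

\begin{proof}
The origin is a fixed point at which $F$ is a local isomorphism, and $F$ restricts to $F_{A_S}$ on the coordinate subspace $\C^S$. This gives the inequality. If $A$ is disconnected, $F$ is a product map. If $i,j$ are twins, add the $i$-th and $j$-th equations in \eqref{KAHAN}. The terms containing $A_{ij}$ cancel, so replacing $(x_i,x_j)$ by $x_i+x_j$ semi-conjugates $F_A$ to $F_{A_{V\setminus\{j\}}}$. The fibers are lines, and Theorem~\ref{PRODUCT} applies.
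\end{proof}

A set $M\subset V$ is a \emph{module} if, for each $v\notin M$, the entry $A_{vj}$ is independent of $j\in M$. The matrix $A$ is \emph{prime} if $N\ge3$ and there is no module with $2\le|M|<N$. Prime matrices are reduced, and for $N=3$ the two notions agree. A \emph{tournament} is an oriented graph in which all pairs are adjacent. No tournament on four vertices is prime.

\begin{theo}\label{COMB}
\leavevmode
\begin{enumerate}
\item {\rm (Ehrenfeucht--Rozenberg \cite{ER})} If $A$ is prime and $N\ge5$, then $A_S$ is prime for some $S$ with $N-1$ or $N-2$ elements.
\item {\rm (Gnanvo--Ille \cite{GI}, Lopez--Rauzy \cite{LR})} A prime tournament in which no directed triangle is a module of a four-vertex subtournament is isomorphic to some $B(2r+1,r)$.
\item {\rm (Seinsche \cite{SEI})} If a connected undirected graph has at least two vertices and no induced path on four vertices, then its complement is disconnected.
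\end{enumerate}
\end{theo}

Finally, let $N=2r+1$ and consider an operator $(J\psi)_n=\alpha_n\psi_{n+1}+\beta_n\psi_{n-1}$ with non-zero $N$-periodic coefficients. Put $v_n=\alpha_{n-1}\beta_n$, $\pi_\alpha=\prod\alpha_n$ and $\pi_\beta=\prod\beta_n$. On the space of sequences with $\psi_{n+N}=w\psi_n$, one has
\begin{equation}\label{SPECTRAL}
\det(z-J)=\tau(z)-\pi_\alpha w-\pi_\beta w^{-1},\qquad \tau(z)=z^N+\sum_{k=1}^rI_k(v)\,z^{N-2k},
\end{equation}
where the polynomials $I_k$ are the usual integrals of the Volterra chain.

\begin{theo}\label{JACOBI}
\leavevmode
\begin{enumerate}
\item {\rm (Fernandes--Vanhaecke \cite{FV})} The general fiber of $v\mapsto(I_1,\dots,I_r,\prod v_n)$ is a Zariski open subset of an abelian variety of dimension $r$.
\item {\rm (van Moerbeke--Mumford \cite{VMM})} Fix a general polynomial \eqref{SPECTRAL}, and let $\Gamma$ be the smooth projective curve that it defines. Then the class in ${\rm Pic}(\Gamma)$ of the eigenline bundle of $J$ determines $v$.
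\end{enumerate}
\end{theo}

\noindent{\bf Conventions.}
Throughout, $h\in\C$ is transcendental over the field generated by the entries of $A$. We identify a prime divisor of $\PP^{N-1}$ with its valuation, and $\DD$ denotes the set of prime divisors other than the coordinate hyperplanes. A birational map $f$ acts bijectively on divisorial valuations by $(f_*\nu)(\varphi)=\nu(\varphi\circ f)$. The value of $\nu$ on a homogeneous polynomial is computed in an affine chart meeting the center of $\nu$. For a tuple of polynomials we take the minimum.

\section{Structure of the Kahan map}\label{STRUCT}

\subsection{Faces and edges}
Identify $\{H=h\}\subset\C^N$ with the open set $\{H\ne0\}$ of $\PP^{N-1}$, and let $f$ be the birational map of $\PP^{N-1}$ induced by $F$. The degrees $d_k:=\deg f^k$ are the same for all transcendental $h$, so $\lambda(A)=\lim d_k^{1/k}$ by Theorem~\ref{PRODUCT}. Put
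\[
\theta_{ij}=1-hA_{ij},\qquad b_i^-=H-ha_i=\sum_j\theta_{ij}x_j,\qquad b_i^+=H+ha_i=\sum_j\theta_{ji}x_j .
\]
In homogeneous coordinates, \eqref{KAHAN} becomes
\begin{equation}\label{HOM}
y_i\,b_i^-(x)=x_i\,b_i^+(y).
\end{equation}
Replacing $h$ by $-h$ gives $f^{-1}$. Let
\[
C_i^\pm:=\{x_i=b_i^\pm=0\},
\]
and let $\nu_i^\pm$ be the valuation given by the order of vanishing along $C_i^\pm$.

Write \eqref{HOM} as $K(x)y=0$, with $K_{ij}=\delta_{ij}b_i^-(x)-x_i\theta_{ji}$. Every column of $K$ has sum zero, so the cofactors in any one column are equal. Let $P=(P_1,\dots,P_N)$ be the vector of principal cofactors. It is homogeneous of degree $N-1$, it satisfies $KP=0$, and it spans the kernel of $K$ wherever it is non-zero. Thus, if $P(x)\ne0$, then $f$ is regular at $x$ and $f(x)=[P(x)]$. Let $P^*$ be the corresponding vector for $-h$. If also $P^*(f(x))\ne0$, then $f$ is a local isomorphism at $x$.

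For $S\subset V$, let $\PP_S=\{x_l=0\text{ for }l\notin S\}$, and let $P^S$ and $f^S$ be the objects attached to $A_S$. On $\PP_S$, the only non-zero entry in a row $l\notin S$ of $K$ is the diagonal entry $b_l^-$. Hence
\begin{equation}\label{FACE}
P=\Big(\prod_{l\notin S}b_l^-\Big)\,P^S\qquad\text{on }\PP_S .
\end{equation}
For $S=\{j,l\}$ we have $P^S=(\theta_{lj}x_j,\ \theta_{jl}x_l)$. It follows that $f$ maps each face birationally to itself, and that $P_i=x_iQ_i$, where $Q_i$ vanishes at no vertex of the simplex.

On the edge $\PP_{\{j,l\}}$ we use the coordinate $t=-x_l/x_j$. The induced map is
\[
t\mapsto\sigma_{jl}\,t,\qquad \sigma_{jl}:=\theta_{jl}/\theta_{lj}.
\]
For $m\ne j,l$, the subspaces $C_m^-$ and $C_m^+$ meet this edge at the points
\[
t_m^-=\theta_{mj}/\theta_{ml}\qquad\text{and}\qquad t_m^+=\theta_{jm}/\theta_{lm}.
\]
By \eqref{FACE}, these are the only zeros on the edge of $P$ and of $P^*$, respectively.

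Define the \emph{index} of $m$ with respect to $(j,l)$ to be $1$ if $m$ is adjacent to $j$ but not $l$, to be $-1$ if $m$ is adjacent to $l$ but not $j$, and to be $0$ otherwise. It is the order of growth of $t_m^\pm$ as a rational function of $h\to\infty$, and $\sigma_{jl}$ has order $0$. Therefore
\begin{equation}\label{INDEX}
\sigma_{jl}^k\,t_i^+\ne t_m^\pm\quad\text{for all $k\in\mathbb Z$, if $i$ and $m$ have different indices.}
\end{equation}

The equation $\sigma_{jl}^kt_i^+=t_i^-$ is equivalent to $\sigma_{jl}^k=\sigma_{ij}\sigma_{li}$. For $k=0$ it says that $A_{ij}=A_{il}$. If it holds for some $k\ge1$, we say that $\{j,l\}$ \emph{returns} $i$. The functions $(1-hc)/(1+hc)$, with $c\neq 0$ taken up to sign, are multiplicatively independent. So $\{j,l\}$ returns $i$ in exactly three situations:
\begin{itemize}
\item $A_{\{i,j,l\}}$ is a non-zero multiple of a directed triangle ($k=2$);
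\item $A_{\{i,j,l\}}$ is a non-zero multiple of $\Pi_3$, with $i$ as an end ($k=1$);
\item $A_{jl}=0$ and $A_{ij}=A_{il}$.
\end{itemize}

\subsection{Contracted hypersurfaces}
For the rest of this section, $A$ is prime.

\begin{lemm}\label{RANK}
If $V=I\sqcup S$ with $|I|,|S|\ge2$, then the forms $b_i^+$, $i\in I$, are not all proportional on $\PP_S$. The same holds for the forms $b_i^-$.
\end{lemm}

\begin{proof}
Suppose that $(1\pm hA_{ij})_{i\in I,j\in S}$ has rank one. Since $h$ is transcendental, $\{A_{ij},A_{i'j'}\}=\{A_{ij'},A_{i'j}\}$ as multisets, for all $i,i'\in I$ and $j,j'\in S$. If every row of this block of $A$ is constant, then $S$ is a module. Otherwise some row $i$ is non-constant. For each $j$ there is then a $j'$ with $A_{ij}\ne A_{ij'}$, which forces $A_{i'j}=A_{ij}$ for all $i'$. So $I$ is a module. Both cases contradict primality.
\end{proof}

\begin{lemm}\label{CONTRACT}
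If $D\in\DD$, then either $f_*D\in\DD$ or $f_*D=\nu_i^+$ for some $i$.
\end{lemm}

\begin{proof}
The map $F$ preserves $dx_1\wedge\dots\wedge dx_N/(x_1\cdots x_N)$ by \cite[\S2]{PPS2}. Dividing by $H-h$ and taking the residue, we see that $f$ preserves a top-degree form $\omega$ with simple poles on the coordinate hyperplanes and no other zeros or poles.

Let $\nu=f_*D$ and let $Z$ be its center. Since $f$ maps each coordinate hyperplane to itself, $Z$ is not such a hyperplane. So we may assume that $Z$ has codimension at least two. Let $I=\{i: Z\subset\{y_i=0\}\}$, let $S=V\setminus I$, and let $c$ be the codimension of $Z$ in $\PP_S$. At a general point of $Z$, take local coordinates that include the $y_i$, $i\in I$, and functions $s_1,\dots,s_c$ cutting out $Z$ in $\PP_S$. A wedge product of logarithmic differentials has at most a simple pole along $D$. Hence
\begin{equation}\label{DISCREP}
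0={\rm ord}_D\,f^*\omega\ \ge\ \nu(s_1)+\dots+\nu(s_c)-1 .
\end{equation}
Thus $c\le1$, and so $I\ne\emptyset$. By \eqref{HOM}, each $b_i^+$ with $i\in I$ vanishes on $Z$. All its coefficients are non-zero, so $|S|\ge2$, $c=1$, and these forms are proportional on $\PP_S$. By Lemma~\ref{RANK}, $I=\{i\}$ and $Z=C_i^+$.

Taking $s_1=b_i^+$ in \eqref{DISCREP} gives $\nu(b_i^+)=1$, and then \eqref{HOM} gives $\nu(y_i)=1$. On the blow-up of $C_i^+$, the center of $\nu$ therefore lies in the exceptional divisor and is not contained in the strict transform of any coordinate hyperplane. The form $\omega$ is regular and non-vanishing at the general point of this center. The estimate \eqref{DISCREP}, applied on the blow-up, shows that the center has codimension one. So $\nu=\nu_i^+$.
\end{proof}

\begin{lemm}\label{COPRIME}
We have $f_*\nu_i^-\in\DD$ for every $i$, and the components of $P$ have no common factor.
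\end{lemm}

\begin{proof}
First, $f$ is not linear. Otherwise it would be diagonal, so $\sigma_{ij}\sigma_{jl}\sigma_{li}=1$ for every triple, and $A_{ij},A_{jl},A_{li}$ would be $0,c,-c$ in some order. There would then be a non-adjacent pair, and any such pair would be twins.

So $f^{-1}$ is not linear either. After common factors are removed, its $i$-th component is $x_i$ times a non-constant polynomial with no coordinate factor. Hence $f^{-1}$ sends some $D\in\DD$ into $\{x_i=0\}$. Lemma~\ref{CONTRACT}, for $-h$, gives $f_*\nu_i^-=D$. In particular, $f$ is indeterminate along $C_i^-$.

Let $G$ be the greatest common divisor of the $P_j$. It vanishes at no vertex. Since $P/G$ vanishes on $C_i^-$, it is divisible by $b_i^-$ on $\{x_i=0\}$. By \eqref{FACE},
\begin{equation}\label{DIVIDES}
G\ \text{ divides }\ P^{V\setminus\{i\}}\ \text{ on }\{x_i=0\},\quad\text{for every } i.
\end{equation}
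We now use induction on $N$. Choose $S$ with $|V\setminus S|\in\{1,2\}$ such that either $|S|=2$ or $A_S$ is prime; for $N\ge5$ this is possible by Theorem~\ref{COMB}(1). Then $P^S$ has no common factor. If $|V\setminus S|=1$, then $G$ is constant by \eqref{DIVIDES}. If $V\setminus S=\{i,j\}$, then \eqref{DIVIDES} and \eqref{FACE} show that $G$ divides both $b_i^-$ and $b_j^-$ on $\PP_S$. So $G$ is constant by Lemma~\ref{RANK}.
\end{proof}

\subsection{Free and confined vertices}
Call a vertex $i$ \emph{free} if $(f^k_*\nu_i^+)(P)=0$ for all $k\ge0$. This means that $P$ does not vanish identically on any of the successive images of $C_i^+$. Call $i$ \emph{confined} if
\[
\nu_i^+(P)=0,\qquad f_*\nu_i^+=\nu_i^-,\qquad \nu_i^-(P)=1 .
\]
A vertex may be of neither kind, but we will only count degrees when this does not happen.

\begin{lemm}\label{FREE}
Let $i,j,l$ be distinct. Suppose that $\{j,l\}$ does not return $i$, and that $\sigma_{jl}^kt_i^+\ne t_m^-$ for all $k\ge0$ and $m\notin\{i,j,l\}$. Then $i$ is free.
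\end{lemm}

\begin{proof}
Let $S=V\setminus\{i\}$, and let $z\in C_i^+$ be the point $t_i^+$ of the edge. Then $P^S(z)\ne0$. The forms $b_i^\pm$ are not proportional on $\PP_S$, because $S$ is not a module. So $P=b_i^-P^S$ does not vanish identically on $C_i^+$. The closure of the image of $C_i^+$ contains $f^S(z)$, and by hypothesis the forward orbit of this point avoids the zeros of $P$.
\end{proof}

\begin{lemm}\label{CONFINED}
Let $A$ be an oriented graph. Suppose that $a_{i'}=-a_i$ for some $i'\ne i$, and that every vertex other than $i,i'$ is adjacent to $i'$. Then $i$ is confined.
\end{lemm}

\begin{proof}
Choose $j\ne i,i'$. Since $A_{ii'}=0$ and $A_{ij}=A_{ji'}\ne0$, the vertices $i,j,i'$ form a directed path. With respect to $(j,i')$, the vertex $i$ has index $1$ and all others have index at most $0$. Let $z^\pm$ be the points $t_i^\pm$ of this edge. They are distinct, and $\sigma_{ji'}t_i^+=t_i^-$. By \eqref{INDEX}, $P(z^+)\ne0$ and $P^*(z^-)\ne0$. So $f$ is a local isomorphism at $z^+$, with $f(z^+)=z^-$.

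Since $b_{i'}^\mp=b_i^\pm$, equations \eqref{HOM} for $i$ and $i'$ show that $y_i/x_i$ and $b_i^-(y)/b_i^+(x)$ are units near $z^+$. Hence $f_*\nu_i^+=\nu_i^-$. Finally, $P^{V\setminus\{i\}}(z^-)\ne0$ by \eqref{INDEX}, so \eqref{FACE} gives $\nu_i^-(P)=1$.
\end{proof}

\begin{lemm}\label{DEGREES}
Suppose that $s$ vertices are confined and all the others are free. If $s=0$, then $d_k=(N-1)^k$. In general,
\[
d_{k+2}\ \ge\ (N-2)\,d_{k+1}+(N-1-s)\,d_k+s\qquad(k\ge0),
\]
with equality if $s=N$.
\end{lemm}

\begin{proof}
Let $X_k$ be a tuple of coprime homogeneous polynomials representing $f^k$. For a prime divisor $D$ and a homogeneous polynomial $G$, the order of $G(X_k)$ along $D$ is $(f^k_*D)(G)$. Let $n_{i,k}$ be the degree of the divisor $D\in\DD$ with $f^k_*D=\nu_i^+$, or $0$ if there is none.

The coordinate hyperplanes are fixed by $f_*$. By Lemmas \ref{CONTRACT} and \ref{COPRIME}, the forward orbit of any $D\in\DD$ consists of elements of $\DD$, of consecutive pairs $\nu_i^+,\nu_i^-$ with $i$ confined, and possibly of a final infinite segment starting at $\nu_j^+$ with $j$ free. Along such an orbit, $P$ has positive value only at the $\nu_i^-$, where its value is $1$. Removing the common factor from $P(X_k)$ therefore gives
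\[
d_{k+1}=(N-1)\,d_k-\sum_{i\text{ confined}}n_{i,k-1}.
\]
For confined $i$, counting the zeros of the $i$-th component of $X_k$ gives
\[
d_k\ge1+n_{i,k}+n_{i,k-1},
\]
with equality if there are no free vertices. Add the first relation for $k$ and $k+1$, and substitute the second.
\end{proof}

\section{Proof of the degree formulas and of non-existence of integrals}\label{NONINT}

We first check that $B(N,r)$ is prime. Suppose that $M$ is a module with $2\le|M|<N$, and choose $p\notin M$ with $p+1\in M$. Since $p\to p+1$, we have $M\subset\{p+1,\dots,p+r\}$. Let $q\ge p+2$ be the last element of $M$ in this interval. Then $q+r\notin M$ and $q\to q+r$, but there is no arrow $p+1\to q+r$. This is a contradiction.

\begin{proof}[Proof of Theorem \ref{LATTICE}(2)]
Lemma~\ref{CONFINED} applies to every $i$, with $i'=i+r+1$. By Lemmas \ref{COPRIME} and \ref{DEGREES},
\[
d_0=1,\qquad d_1=2r+1,\qquad d_{k+2}=2r\,d_{k+1}-d_k+2r+2 .
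\]
For $r=1$ the solution is $d_k=2k^2+1$. For $r\ge2$ it is
\[
d_k=\frac{r(\mu^k+\mu^{-k})-r-1}{r-1},\qquad \mu=r+\sqrt{r^2-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LATTICE}(3)]
Fix $i$, and take $j=i+1$ and $l=i+r+2$. Since $N\ge2r+3$, the vertex $l$ is adjacent to neither $i$ nor $j$. So $\{j,l\}$ does not return $i$, and we have $\sigma_{jl}=1$ and $t_i^+=1+h$. The equality $t_m^-=1+h$ would require $j\to m$ and $A_{ml}=0$. But $j\to m$ implies $m\to l$. By Lemma~\ref{FREE} every vertex is free, and so $d_k=(N-1)^k$.

Let $C^0=C_i^+,C^1,C^2,\dots$ be the closures of the successive images of $C_i^+$. We claim that their union is Zariski dense in the hyperplane $\PP_S$, where $S=V\setminus\{i\}$. This time take $(j,l)=(i+r,\,i+r+1)$. Then $i$ is the only vertex of index $1$. The points $z_k=\sigma_{jl}^kt_i^+$ of this edge are pairwise distinct, and by \eqref{INDEX} the map $f^S$ is a local isomorphism at each of them. So each $C^k$ is a prime divisor of $\PP_S$ containing $z_k$. If two of these divisors were equal, then, $f^S$ being birational, $C^0$ would be periodic and would contain infinitely many $z_k$. But $C^0$ meets the edge in a single point. This proves the claim.

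Next, no element of $\DD$ is periodic under $f_*$. Otherwise, let $W$ be the union of the divisors in its cycle. They all belong to $\DD$, because the centers $C^k$ have codimension two. Let $G$ be a reduced equation of $W$. The polynomial $G(P)$ vanishes simply along $W$, and it vanishes along no other non-contracted divisor. Its degree is $(N-1)\deg G>\deg G$, so it must vanish along a contracted divisor. By Lemma~\ref{CONTRACT}, $W$ contains some $C_i^+$. Since $f$ is regular at the general point of each $C^k$ and maps $W\setminus\{P=0\}$ into $W$, the hypersurface $W$ contains every $C^k$. By the claim it contains a coordinate hyperplane, which is a contradiction.

Finally, suppose that a rational first integral of $F^p$ does not belong to $\C(H)$. For very general $h$, it restricts to a non-constant first integral of $f^p$. The components of its general level set are then periodic elements of $\DD$, which we have just excluded.
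\end{proof}

\section{Proof of integrability for $B(2r+1,r)$}\label{INT}

Let $N=2r+1$. Directly from the definition, $x_i-a_i=x_{i-r}+a_{i-r}$. As $r$ is invertible modulo $N$, we obtain linear coordinates $u_n$, $n\in\mathbb Z/N$, by setting
\[
u_n=x_i+a_i(x),\qquad u_{n+1}=x_i-a_i(x),\qquad\text{where } i=-rn .
\]
We denote composition with $F$ by a tilde. Equation \eqref{KAHAN} is equivalent to
\begin{equation}\label{QUAD}
(1+u_{n+1})(1-\tilde u_{n+1})=(1-u_n)(1+\tilde u_n),
\end{equation}
because the difference of the two sides is $2\big(x_i(1+a_i(y))-y_i(1-a_i(x))\big)$. This is the lattice equation of \cite{LY}, which is known to have a Lax pair. We derive one in the form that we need.

Put $g_n=u_n+u_{n+1}$, and let $J$ be the operator of \S\ref{BACK} with
\[
\alpha_n=\frac{u_{n+1}+1}{g_n},\qquad \beta_n=\frac{u_n-1}{g_n}=1-\alpha_n .
\]
Equation \eqref{QUAD} says that
\begin{equation}\label{SWAP}
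\alpha_n=\frac{\tilde u_n+1}{\tilde g_n},\qquad\beta_n=\frac{\tilde u_{n+1}-1}{\tilde g_n}.
\end{equation}
Let $(E\psi)_n=\psi_{n+1}$ and $\partial=E-E^{-1}$. Then $J=E^{-1}+\alpha\partial$. So $\partial J=J'\partial$, where $J'=E^{-1}+\partial\alpha$, that is,
\[
(J'\chi)_n=\alpha_{n+1}\chi_{n+1}+\beta_{n-1}\chi_{n-1}.
\]
By \eqref{SWAP}, $J'\tilde g=\tilde g\tilde J$. Therefore
\begin{equation}\label{LAX}
\tilde J\,U=U J,\qquad U:=\tilde g^{-1}\partial .
\end{equation}
On sequences with $\psi_{n+N}=w\psi_n$, the operator $U$ is invertible unless $w=\pm1$. Hence the polynomial \eqref{SPECTRAL} is invariant under $F$, and the components of
\[
\Phi:=(I_1,\dots,I_r,\pi_\alpha)
\]
are first integrals. Since $J$ fixes the constant sequence, $\pi_\alpha+\pi_\beta=\tau(1)$. So $\Phi$ determines all of \eqref{SPECTRAL}, as well as $\prod v_n=\pi_\alpha\pi_\beta$.

We now identify the level sets of $\Phi$. The map $u\mapsto\alpha$ is birational, since the linear system $\alpha_nu_n-\beta_nu_{n+1}=1$ has determinant $\pi_\alpha-\pi_\beta$. The data $(v,\pi_\alpha)$ determine $J$ up to conjugation by a periodic diagonal operator. When $\pi_\alpha\ne\pi_\beta$, the Floquet multipliers $1$ and $\pi_\beta/\pi_\alpha$ at $z=1$ are distinct, so the condition that $J$ fixes the constant sequence removes this ambiguity. Thus $u\mapsto(v,\pi_\alpha)$ is injective on a Zariski open set.

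Moreover, $v$ determines the sum and the product of $\pi_\alpha$ and $\pi_\beta$. So $u\mapsto v$ is generically finite, hence dominant. By Theorem~\ref{JACOBI}(1), the components of $\Phi$ are independent, and $u\mapsto v$ maps a general level set of $\Phi$ birationally to an abelian variety $\mathcal A$ of dimension $r$.

Let $L(u)\in{\rm Pic}(\Gamma)$ be the class of the eigenline bundle of $J$. By \eqref{LAX}, $U$ is an isomorphism between the eigenline bundles of $J$ and $\tilde J$ outside the finite subset of $\Gamma$ where $w\in\{0,\infty,1,-1\}$. So $L(\tilde u)-L(u)$ lies in the countable group generated by these points. It depends algebraically on $u$, and is therefore constant on $\mathcal A$. The map $L$ is a rational map from $\mathcal A$ to a component of ${\rm Pic}(\Gamma)$, so up to a translation it is a homomorphism of abelian varieties. It is generically injective by Theorem~\ref{JACOBI}(2), hence injective. It follows that $F$ acts on $\mathcal A$ by a translation. Theorem~\ref{PRODUCT} then gives $\lambda(A)=1$, which completes the proof of Theorem~\ref{LATTICE}. \qed

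\section{Proof of the classification}\label{PROOFCLASS}

The matrices listed in Theorem~\ref{CLASS} have $\lambda=1$ by Theorem~\ref{LATTICE} and Lemma~\ref{REDUCE}, since $\Pi_3$ is a principal submatrix of $B(4,1)$. For the converse, we start with three and four vertices.

\begin{lemm}\label{THREE}
If $A$ is reduced, $N=3$, and $A$ is not a multiple of $\Pi_3$ or $B(3,1)$, then $\lambda(A)=2$.
\end{lemm}

\begin{proof}
No vertex is returned by the opposite pair. Apply Lemmas \ref{FREE} and \ref{DEGREES}.
\end{proof}

The \emph{weight} of an adjacent pair $\{j,l\}$ is the number $A_{jl}$, taken up to sign.

\begin{lemm}\label{WEIGHT}
If $A$ is prime and $\lambda(A)<2$, then for each weight that occurs, the pairs of that weight form a connected graph on $V$.
\end{lemm}

\begin{proof}
Let $M$ be a component of this graph with $|M|\ge2$, let $\{j,l\}\subset M$ have the given weight, and let $v\notin M$. This weight occurs exactly once in $\{v,j,l\}$. By Lemmas \ref{REDUCE} and \ref{THREE}, the triple contains twins, and they can only be $j$ and $l$. So $A_{vj}=A_{vl}$. Hence $M$ is a module, and $M=V$.
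\end{proof}

\begin{lemm}\label{FOUR}
If $A$ is reduced, $N=4$, and $A$ is not a multiple of $B(4,1)$, then $\lambda(A)\ge2$.
\end{lemm}

\begin{proof}
Suppose that $\lambda(A)<2$.

\smallskip\noindent\emph{Case 1: $A$ is not prime.}
There are no twins, so we may assume that $T=\{1,2,3\}$ is a module. Then $A_T$ is prime, and $A_{i4}=e\ne0$ for all $i\in T$. By Lemma~\ref{THREE}, after scaling, $A_T$ is $\Pi_3$ or $B(3,1)$.

Put $s=x_1+x_2+x_3$. Adding the first three equations \eqref{KAHAN} shows that $(s,x_4)$ evolves by a two-dimensional Kahan map. So on $\{H=h\}$, each step multiplies $x_4/s$ by $q=(1-eh)/(1+eh)$, and
\[
\eta:=\frac{s}{1-ex_4}=\frac{y_1+y_2+y_3}{1+ey_4}.
\]
Multiplying the first three equations by $\eta$ gives equation \eqref{HOM} for $A_T$, with $\eta$ in place of $h$. Along an orbit, $\eta$ takes the values
\[
\eta_k=\frac{h}{1+\kappa q^k},\qquad \kappa=(1-eh)\,\frac{x_4}{s}.
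\]
Choose $h$ and $\kappa$ algebraically independent over $\mathbb Q(e)$. On the corresponding plane where $s$ and $x_4$ are constant, $F^k$ is the composition of the maps attached to $A_T$ with parameters $\eta_0,\dots,\eta_{k-1}$. These maps are quadratic, by Lemma~\ref{COPRIME}.

Since $\lambda(A)<2$, the degree of these compositions must drop at some step. So the image of a contracted curve reaches a point of indeterminacy. Use Lemma~\ref{CONTRACT}, and replace $\kappa$ by some $\kappa q^p$ to shift the time. We obtain a labeling $T=\{i,j,l\}$ and an integer $k\ge0$ with
\[
t_i^+(\eta_0)\,\sigma_{jl}(\eta_1)\cdots\sigma_{jl}(\eta_k)=t_i^-(\eta_{k+1}),
\]
identically in $\kappa$. Setting $\kappa=0$ leaves two possibilities.

Either $A_T$ is a directed triangle and $k=2$. Then the identity reads $\sigma(\eta_1)\sigma(\eta_2)=\sigma(\eta_0)\sigma(\eta_3)$, where $\sigma(\eta)=(1-\eta)/(1+\eta)$. Differentiating at $\kappa=0$ gives $q+q^2=1+q^3$, which is false.

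Or $A_T$ is a path with end $i$ and middle vertex $j$, and $k=1$. Then $t_i^+(\eta_0)=1\pm\eta_0$ has a pole at $\kappa=-1$. At that value $\eta_1=(1+eh)/(2e)$ and $\eta_2$ is finite, so $\sigma_{jl}(\eta_1)$ is finite and non-zero, and $t_i^-(\eta_2)=1\mp\eta_2$ is finite. This is again a contradiction.

\smallskip\noindent\emph{Case 2: $A$ is prime and has more than one weight.}
By Lemma~\ref{WEIGHT}, there are exactly two weights $c,c'$, carried by complementary spanning trees. Both trees are then paths, say $1,2,3,4$ for $c$ and $3,1,4,2$ for $c'$. By Lemma~\ref{THREE}, $A_{21}=A_{23}$. The pair $\{1,3\}$ does not return $2$, and on this edge $t_2^+=1$. As a function of $h$, the point $t_4^-=\theta_{41}/\theta_{43}$ has a pole at $\pm1/c$, so it is not a power of $\sigma_{13}$. Thus $2$ is free. Every vertex is an interior vertex of one of the two paths, so the same argument shows that all vertices are free. Then $\lambda(A)=3$, a contradiction.

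\smallskip\noindent\emph{Case 3: $A$ is prime and has one weight.}
After scaling, $A$ is an oriented graph. By Lemma~\ref{FREE} and \eqref{INDEX}, a vertex $i$ is free if there is a pair that does not return $i$ and for which $i$ and the fourth vertex have different indices. The underlying graph is connected. It is not a star, since two of the leaves would be twins, and it is not complete. Four graphs remain, and in each the pairs listed below satisfy the condition on indices.

\begin{itemize}
\item \emph{The path $1,2,3,4$.} Use $\{2,4\}$ for $1$, use $\{1,3\}$ for $4$, and use $\{1,4\}$ for $2$ and $3$.

\item \emph{The triangle $1,2,3$, with $4$ adjacent only to $1$.} Use $\{3,4\}$ for $2$, and $\{2,4\}$ for $3$. Since $2,3$ are not twins, $A_{12}=-A_{13}$. So one of $\{2,4\},\{3,4\}$ does not return $1$, and one of $\{1,2\},\{1,3\}$ does not return $4$.

\item \emph{The four-cycle.} For $i$, use a pair made of a neighbor of $i$ and the vertex opposite to $i$. If both such pairs returned $i$, then both paths between $i$ and its opposite would be directed. Then either the neighbors of $i$ would be twins, or $A$ would be $B(4,1)$.

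\item \emph{All pairs adjacent except $\{3,4\}$.} For $1$, use $\{2,3\}$ or $\{2,4\}$. If both returned $1$, then both triangles would be directed and $3,4$ would be twins. The vertex $2$ is treated in the same way. For $3$, use $\{1,4\}$ or $\{2,4\}$, and symmetrically for $4$. This fails only if the paths $3,1,4$ and $3,2,4$ are both directed. In that event their directions are opposite, since $1,2$ are not twins. Then $a_3=-a_4$, and $3,4$ are confined by Lemma~\ref{CONFINED}.
\end{itemize}
So either all vertices are free, or two are free and two are confined. Lemma~\ref{DEGREES} gives $d_k=3^k$ or $d_{k+2}\ge2d_{k+1}+d_k$. Both contradict $\lambda(A)<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLASS}]
Let $A$ be reduced, with $N\ge3$ and $\lambda(A)<2$. By Lemmas \ref{REDUCE}, \ref{THREE} and \ref{FOUR}:
\begin{itemize}
\item[$(*)$] every reduced principal submatrix of size $3$ or $4$ is a multiple of $\Pi_3$, $B(3,1)$ or $B(4,1)$.
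\end{itemize}

\smallskip\noindent\emph{Step 1: $A$ is prime.}
If $T$ is a prime triple and $v\notin T$ has the same non-zero entry $A_{vj}$ for all $j\in T$, then $T\cup\{v\}$ is reduced but not prime. This is excluded by $(*)$. Now let $M$ be a minimal module with $|M|\ge2$. There are no twins, so $A_M$ is prime. By Theorem~\ref{COMB}(1) and $(*)$, it contains a prime triple. If $M\ne V$, connectedness provides a vertex $v\notin M$ adjacent to $M$, which gives the excluded configuration. So $M=V$.

\smallskip\noindent\emph{Step 2: there is only one weight.}
Let $\{1,2,3\}$ be a prime triple. By $(*)$ it has a single weight $c$. Suppose that another weight $c'$ occurs in $A$. Let $Y$ be the set of vertices $v\ne2,3$ with $A_{v2}=A_{12}$ and $A_{v3}=A_{13}$. Let $v\in Y$ and $A_{vw}=\pm c'$. Then $w\neq 2,3$, and $\{v,w,2,3\}$ is connected and has two weights. By $(*)$ it contains twins. They do not both lie in the prime triple $\{v,2,3\}$, and $v$ distinguishes $w$ from $2$ and $3$. So the twins are $v,w$, and $w\in Y$. Since $1\in Y$, Lemma~\ref{WEIGHT} gives $Y=V$, which is absurd.

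After scaling, $A$ is therefore an oriented graph. If it is a tournament, it is $B(2r+1,r)$ by Step 1 and Theorem~\ref{COMB}(2).

\smallskip\noindent\emph{Step 3: $A$ is not a tournament.}
Let $v\to u\to w$ with $v,w$ non-adjacent, and let $y$ be a fourth vertex. By $(*)$, one of the following holds: $y$ is adjacent to none of the three; $y$ is a twin of one of them within $\{v,u,w,y\}$; or $w\to y\to v$ and $y$ is not adjacent to $u$. In particular:
\begin{itemize}
\item[(i)] if $y$ is adjacent to both $v$ and $w$, then either $v\to y\to w$, or else $w\to y\to v$ and $y$ is not adjacent to $u$;
\item[(ii)] if $y$ is not adjacent to $u$, then it is adjacent to both $v$ and $w$ or to neither;
\item[(iii)] if $u\to y$ and $y$ is adjacent to $v$, then $v\to y\to w$.
\end{itemize}

By $(*)$, the underlying graph has no induced path on four vertices. By Theorem~\ref{COMB}(3), its complement has a component $M$ with $2\le|M|<N$. Each vertex outside $M$ is adjacent to all of $M$. By (i), a non-adjacent pair in $M$ that is distinguished by one vertex outside $M$ is distinguished by all of them. Since $M$ is connected through non-adjacent pairs, the rows $(A_{uj})_{j\in M}$, for $u\notin M$, agree up to sign. We can thus write $M=M_1\sqcup M_3$ and $V\setminus M=M_2\sqcup M_4$, with all arrows
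\[
M_1\to M_2\to M_3\to M_4\to M_1
\]
present, and with $M_2\ne\emptyset$. As $M$ is not a module, $M_1$ and $M_3$ are non-empty, and some pair in $M_1\times M_3$ is non-adjacent. By (i), there are no arrows between $M_2$ and $M_4$.

Suppose that there is an arrow between $M_1$ and $M_3$. Then some vertex in one of these sets has both a neighbor and a non-neighbor in the other. Replacing $A$ by $-A$ if necessary, we may assume that $v\in M_1$ has a neighbor in $M_3$ and a non-neighbor $w\in M_3$. Fix $u\in M_2$. By (iii), the set
\[
Y=\{y\in M:\ v\to y\to w\}
\]
is non-empty. Let $y\in Y$, and let $y'\in M\setminus\{y\}$ be non-adjacent to $y$. By (ii) for the path $v\to y\to w$, the vertex $y'$ is adjacent to both $v$ and $w$ or to neither.

If it is adjacent to neither, choose $p\in\{v,w\}$ with $A_{up}\ne A_{uy}$. Then $\{u,p,y,y'\}$ is a triangle with one pendant vertex and has no twins, contrary to $(*)$. So $y'$ is adjacent to both, and (i) for the path $v\to u\to w$ gives $y'\in Y$. It follows that $Y=M$, which is absurd because $v\notin Y$.

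Hence there are no arrows between $M_1$ and $M_3$. Each $M_k$ is then a module, so it has at most one element. Therefore $A$ is $\Pi_3$ or $B(4,1)$.
\end{proof}

\noindent{\bf Observation:} Lemma~\ref{WEIGHT} and the last proof use the hypothesis $\lambda(A)<2$ only through principal submatrices of size at most four. Together with Lemma~\ref{REDUCE}, this shows that for any skew-symmetric $A$, the map $F_A$ has zero algebraic entropy if and only if the same is true of each of its subsystems with at most four species.

\begin{question}
What is the corresponding classification when linear or constant terms are added to the vector field? In particular, for $N\geq 5$, which constant terms can be added to the Bogoyavlenskij--Itoh system so that the Kahan map still has zero entropy?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} E. Bedford and K. Kim, \emph{On the degree growth of birational mappings in higher dimension}, J. Geom. Anal. 14 (2004).

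\bibitem{BV} M. P. Bellon and C.-M. Viallet, \emph{Algebraic entropy}, Comm. Math. Phys. 204 (1999).

\bibitem{BOG} O. I. Bogoyavlenskij, \emph{Some constructions of integrable dynamical systems}, Math. USSR-Izv. 31 (1988).

\bibitem{DL} J. Diller and J.-L. Lin, \emph{Rational surface maps with invariant meromorphic two-forms}, Math. Ann. 364 (2016).

\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. 86 (2011).

\bibitem{VEN} M. Dumnicki, {\L}. Farnik, B. Harbourne, T. Szemberg and H. Tutaj-Gasi\'nska, \emph{Veneroni maps}, arXiv:1906.02410.

\bibitem{ER} A. Ehrenfeucht and G. Rozenberg, \emph{Primitivity is hereditary for 2-structures}, Theoret. Comput. Sci. 70 (1990).

\bibitem{EKV} C. Evripidou, P. Kassotakis and P. Vanhaecke, \emph{Kahan discretizations of skew-symmetric Lotka--Volterra systems and Poisson maps}, arXiv:2105.05799.

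\bibitem{FV} R. L. Fernandes and P. Vanhaecke, \emph{Hyperelliptic Prym varieties and integrable systems}, Comm. Math. Phys. 221 (2001).

\bibitem{GI} C. Gnanvo and P. Ille, \emph{La reconstruction des tournois sans diamant}, Z. Math. Logik Grundlag. Math. 38 (1992).

\bibitem{HAL} R. G. Halburd, \emph{Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A 473 (2017).

\bibitem{ITOH} Y. Itoh, \emph{Integrals of a Lotka--Volterra system of odd number of variables}, Progr. Theoret. Phys. 78 (1987).

\bibitem{KMMQ} P. H. van der Kamp, R. I. McLachlan, D. I. McLaren and G. R. W. Quispel, \emph{Measure preservation and integrals for Lotka--Volterra tree-systems and their Kahan discretisation}, arXiv:2309.05979.

\bibitem{KPR} S. R. Kaschner, R. A. P\'erez and R. K. W. Roeder, \emph{Examples of rational maps of $\mathbb{CP}^2$ with equal dynamical degrees and no invariant foliation}, arXiv:1309.4364.

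\bibitem{KQV} T. E. Kouloukas, G. R. W. Quispel and P. Vanhaecke, \emph{Liouville integrability and superintegrability of a generalized Lotka--Volterra system and its Kahan discretization}, arXiv:1601.05006.

\bibitem{LY} D. Levi and R. I. Yamilov, \emph{The generalized symmetry method for discrete equations}, J. Phys. A 42 (2009).

\bibitem{LR} G. Lopez and C. Rauzy, \emph{Reconstruction of binary relations from their restrictions of cardinality $2,3,4$ and $(n-1)$, I}, Z. Math. Logik Grundlag. Math. 38 (1992).

\bibitem{VMM} P. van Moerbeke and D. Mumford, \emph{The spectrum of difference operators and algebraic curves}, Acta Math. 143 (1979).

\bibitem{PPS1} M. Petrera, A. Pfadler and Yu. B. Suris, \emph{On integrability of Hirota--Kimura type discretizations. Experimental study of the discrete Clebsch system}, Experiment. Math. 18 (2009).

\bibitem{PPS2} M. Petrera, A. Pfadler and Yu. B. Suris, \emph{On integrability of Hirota--Kimura type discretizations}, Regul. Chaotic Dyn. 16 (2011).

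\bibitem{PSZ} M. Petrera, Yu. B. Suris and R. Zander, \emph{How one can repair non-integrable Kahan discretizations}, arXiv:2003.12596.

\bibitem{SEI} D. Seinsche, \emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B 16 (1974).

\end{thebibliography}

\end{document}
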